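\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm E}
\newcommand{\p}{\mathrm P}
\newcommand{\f}{\mathrm F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{STEP #1.}}

\title[Critical curves at weak coupling: a short proof]
{A Short Proof of the Weak Coupling Asymptotics for the Pinning and
Copolymer Critical Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pinning Model, Copolymer Model, Critical Curve, Fractional Moments}
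\subjclass[2020]{Primary: 82B44; Secondary: 82D60, 60K35}

\begin{document}

\begin{abstract}
Berger, Caravenna, Poisat, Sun and Zygouras found the weak coupling
asymptotics of the critical curves of the random pinning and copolymer models,
for excursions with tail exponent $\alpha>1$. We give a short, self-contained
proof of their result under the same assumptions. Both bounds, for both
models, follow from one computation: a fractional moment of the partition
function of a single block. No change of measure and no smoothing inequality
is needed, and the coarse graining reduces to a one-line recursion.
\end{abstract}

\maketitle

\section{Introduction}

A polymer near an interface may stay close to it, to profit from favorable
impurities, or wander away, to gain entropy. Two standard models describe this
competition, cf.\ \cite{G}.
\begin{itemize}
\item In the \emph{pinning model}, the polymer collects a random reward or
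penalty at each contact with the interface.
\item In the \emph{copolymer model}, it collects one for each monomer placed
below the interface.
\end{itemize}
In each model a critical curve separates the two behaviors. Its exact
asymptotics at weak coupling was obtained in \cite{BCPSZ}, when the excursions
have tail exponent larger than one. The aim of this note is to derive that
result by an elementary argument.

\subsection{Review of the models}

The contacts form a renewal process $\tau=\{0=\tau_0<\tau_1<\cdots\}$, with
law $\p$ and expectation $\e$. We suppose that $\p(\tau_1<\infty)=1$ and
\begin{equation}\label{eq:K}
 K(n):=\p(\tau_1=n)=\frac{\varphi(n)}{n^{1+\alpha}},
 \qquad n\in\N=\{1,2,\ldots\},
\end{equation}
where $\alpha>1$ and $\varphi$ is positive and slowly varying. Thus
$\mu:=\e[\tau_1]<\infty$, and the renewal theorem gives
\begin{equation}\label{eq:renewal}
 u(n):=\p(n\in\tau)\longrightarrow 1/\mu \qquad\text{as } n\to\infty .
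\end{equation}
Under $\p$, the excursions $(\tau_{j-1},\tau_j]$ also carry i.i.d.\ fair signs,
independent of $\tau$. We write $\varepsilon_n$ for the sign of the excursion
containing $n$.

The disorder is an i.i.d.\ sequence $(\omega_n)_{n\in\N}$, with law $\bbP$ and
expectation $\bbE$. It has mean zero and variance one, and
$\Lambda(x):=\log\bbE[e^{x\omega_1}]$ is finite near $x=0$. Hence
\begin{equation}\label{eq:Lambda}
 \Lambda(x)=\tfrac12x^2+o(x^2)\qquad\text{as }x\to0 .
\end{equation}
For small $\beta,\lambda>0$ and for $h\in\R$, the free energies are
\begin{align*}
 \f^{\rm pin}(\beta,h)&:=\lim_{N\to\infty}\frac1N\,\bbE\log\e\Big[
 e^{\sum_{n=1}^N(\beta\omega_n-\Lambda(\beta)+h)\ind_{\{n\in\tau\}}}
 \ind_{\{N\in\tau\}}\Big],\\
 \f^{\rm cop}(\lambda,h)&:=\lim_{N\to\infty}\frac1N\,\bbE\log\e\Big[
 e^{\sum_{n=1}^N(-2\lambda\omega_n-\Lambda(-2\lambda)+2\lambda h)
 \ind_{\{\varepsilon_n=-1\}}}\ind_{\{N\in\tau\}}\Big].
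\end{align*}
These limits exist, are nonnegative and nondecreasing in $h$, and are the same
without the factor $\ind_{\{N\in\tau\}}$, cf.\ \cite[Ch.~4]{G}. Besides these
basic facts, the only result about the models that we import is
\eqref{eq:renewal}. The critical curves are
\[
 h_c^{\rm pin}(\beta):=\sup\{h:\f^{\rm pin}(\beta,h)=0\},\qquad
 h_c^{\rm cop}(\lambda):=\sup\{h:\f^{\rm cop}(\lambda,h)=0\}.
\]
This is the parametrization of \cite{BCPSZ}, which puts the annealed critical
point at $h=0$.

\subsection{The main results}

Bolthausen and den Hollander \cite{BdH} showed that the copolymer critical curve
has a slope at the origin in the case of the simple random walk. Caravenna and
Giacomin \cite{CG} extended this to all exponents $\alpha\in(0,1)$. For
$\alpha>1$, Bolthausen, den Hollander and Opoku \cite{BdHO} proved the upper
bound in the next statement, by means of a quenched large deviation principle,
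and conjectured that it is sharp. The conjecture and its pinning analogue are
Theorems~1.4 and~1.6 of Berger, Caravenna, Poisat, Sun and Zygouras
\cite{BCPSZ}. These are the results that we reprove.

\begin{theorem}\label{th:cop}
Under the above assumptions,
\[
 \lim_{\lambda\downarrow0}\frac{h_c^{\rm cop}(\lambda)}{\lambda}
 =\frac{\alpha}{2(1+\alpha)} .
\]
\end{theorem}

\begin{theorem}\label{th:pin}
Under the above assumptions,
\[
 \lim_{\beta\downarrow0}\frac{h_c^{\rm pin}(\beta)}{\beta^2}
 =\frac{1}{2\mu}\,\frac{\alpha}{1+\alpha} .
\]
\end{theorem}

In \cite{BCPSZ}, the lower bounds come from an optimized change of measure and
a coarse graining in which a visited block is treated differently according to
whether its neighbors are visited. The upper bounds come from a free energy
estimate, proved separately for each model, and from the smoothing inequality
of \cite{GT} with its sharp constant. For general disorder, that inequality is
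the subject of a companion paper \cite{CdH}. Berger and Poisat \cite{BP} adapted
the same scheme to correlated Gaussian disorder. They also treat the borderline
case $\alpha=1$, $\mu<\infty$, which is not considered in \cite{BCPSZ} or here.

\subsection{Organization and main ideas}

We handle the two models together. Set
\[
 (\sigma_n,\varrho):=\big(\ind_{\{n\in\tau\}},\tfrac1\mu\big)
 \quad\text{(pinning)},\qquad
 (\sigma_n,\varrho):=\big(\ind_{\{\varepsilon_n=-1\}},\tfrac12\big)
 \quad\text{(copolymer)}.
\]
For the copolymer, we rename $(-\omega,2\lambda,2\lambda h)$ as
$(\omega,\beta,h)$, and let $\Lambda$ refer to the new disorder. Both partition
functions then read
\[
 Z_N:=\e\Big[e^{\sum_{n=1}^N\eta_n\sigma_n}\ind_{\{N\in\tau\}}\Big],
 \qquad \eta_n:=\beta\omega_n-\Lambda(\beta)+h .
\]
Let $\f(\beta,h)$ and $h_c(\beta)$ be the corresponding free energy and critical
curve. For the copolymer we have
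$h_c^{\rm cop}(\lambda)/\lambda=2h_c(\beta)/\beta^2$, so both theorems say that
\begin{equation}\label{eq:goal}
 \lim_{\beta\downarrow0}\frac{h_c(\beta)}{\beta^2}
 =c_*:=\frac\varrho2\,\frac{\alpha}{1+\alpha} .
\end{equation}

Take $h=c\beta^2$ and a block of length $k\approx t/\beta^2$. In
Section~\ref{sec:block} we show that on this block $\sigma_n$ can be replaced
by its density $\varrho$. For $\gamma\in(0,1)$ this gives
$\bbE[Z_k^\gamma]\to\mu^{-\gamma}e^{t\kappa(\gamma,c)}$, where
\begin{equation}\label{eq:kappa}
 \kappa(\gamma,c):=\gamma\varrho\,\Big(c-\frac\varrho2(1-\gamma)\Big).
\end{equation}
\emph{The constant $c_*$ is the value of $c$ at which
$\kappa(\frac1{1+\alpha},c)$ changes sign}, and this sign decides the phase.
\begin{itemize}
\item If it is negative, then $\f=0$ (Section~\ref{sec:lower}). We bound the
probability of a jump between two blocks by a product of three weights, which
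depend on the starting point, the number of blocks and the landing point. They
can all be taken summable because $\alpha>1$. This decouples the blocks
for every realization of $\omega$.
\item If it is positive, then $\f>0$ (Section~\ref{sec:upper}). Indeed, we show
that $\f=0$ forces $\bbE[Z_k^\gamma]\le1$ for every $k$ and every
$\gamma<\frac1{1+\alpha}$.
\end{itemize}

Several ingredients are borrowed. Fractional moments were applied to these
models in \cite{T08,DGLT}, and combined with a decomposition into blocks in
\cite{T09,GLT}. The way we cut the weight of a copolymer excursion follows
\cite{T09} and \cite[Section~4]{BCPSZ}. The rate \eqref{eq:kappa} appears as an
upper bound in \cite[Section~2.1]{BCPSZ}. The log-normal limit behind
Section~\ref{sec:block} is announced in \cite[Remarks~1.5 and~1.7]{BCPSZ}; see
\cite{CSZ} for the general theory. Section~\ref{sec:upper} uses the rare stretch
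strategy of \cite{M,BG,GT}, and Lemma~\ref{lem:loc} is a moment version of the
gain-versus-cost criterion in \cite[Section~2.1]{CdH}. What seems to be new is
the product bound \eqref{eq:product}, with the resulting recursion
\eqref{eq:rec}, and the use of a single moment for both directions.

\smallskip

We close with some notation. For $0\le a<b$, let $\psi(a,b)$ be the weight of
an excursion $(a,b]$, and let $\chi(a,b)$ be the weight of an excursion that
starts at $a$ and is still unfinished at $b$:
\begin{align*}
 &\psi(a,b):=e^{\eta_b},\qquad\chi(a,b):=1 &&\text{(pinning)},\\
 &\psi(a,b):=\chi(a,b):=\tfrac12\big(1+e^{\eta_{a+1}+\cdots+\eta_b}\big)
 &&\text{(copolymer)}.
\end{align*}
The partition function of the interval $(a,b]$ is
\begin{equation}\label{eq:Zab}
 Z_{a,b}:=\sum_{m\ge1}\ \sum_{a=n_0<\cdots<n_m=b}\
 \prod_{i=1}^mK(n_i-n_{i-1})\,\psi(n_{i-1},n_i),
\end{equation}
and we set $Z_{a,a}=\psi(a,a)=\chi(a,a)=1$. Then $Z_{0,N}=Z_N$, and $Z_{a,b}$ is
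a function of $\omega_{a+1},\ldots,\omega_b$ with the law of $Z_{b-a}$. Keeping
only the paths that visit $n$, we get
\begin{equation}\label{eq:super}
 Z_{a,b}\ge Z_{a,n}\,Z_{n,b},\qquad a\le n\le b .
\end{equation}

\section{On a Single Block: Fractional Moments}\label{sec:block}

We allow the path to enter the block after its left end and to leave it before
its right end, with summable weights.

\begin{lemma}\label{lem:block}
Fix $c,t>0$, $\gamma\in(0,1)$ and nonnegative numbers $(w_{a,b})_{a,b\ge0}$ with
finite sum $w$. Let $h=c\beta^2$, $k=\lfloor t/\beta^2\rfloor$ and
\[
 V:=\sum_{a+b\le k}w_{a,b}\,W_{a,b},\qquad
 W_{a,b}:=\psi(0,a)\,Z_{a,k-b}\,\chi(k-b,k).
\]
Then
\[
 \lim_{\beta\downarrow0}\bbE[V^\gamma]=(w/\mu)^\gamma\,e^{t\kappa(\gamma,c)} .
\]
In particular, since $W_{0,0}=Z_k$, we have
$\bbE[Z_k^\gamma]\to\mu^{-\gamma}e^{t\kappa(\gamma,c)}$.
\end{lemma}

\begin{proof}
We need a law of large numbers and a second moment computation.

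\step{1} If $\sigma'$ is an independent copy of $\sigma$, then
\begin{equation}\label{eq:lln}
 \frac1N\sum_{n=1}^N\sigma_n\to\varrho,\qquad
 \frac1N\sum_{n=1}^N\sigma_n\sigma'_n\to\varrho^2
 \qquad\text{in probability}.
\end{equation}
By Chebyshev's inequality, it suffices to check that $\e[\sigma_n]\to\varrho$ and
$\e[\sigma_m\sigma_n]\to\varrho^2$ as $\min(m,n-m)\to\infty$, since the
corresponding moments of $\sigma\sigma'$ are the squares of these. For the
pinning model the two moments are $u(n)$ and $u(m)u(n-m)$, so
\eqref{eq:renewal} applies. For the copolymer they are $\frac12$ and
$\frac14+\frac14\p(\tau\cap[m,n)=\emptyset)$. Summing over the last renewal point
before $m$ bounds this probability by $\sum_{j>n-m}\p(\tau_1\ge j)$, which tends
to zero because $\mu<\infty$.

By \eqref{eq:renewal}, the event $\{N\in\tau\cap\tau'\}$ has probability bounded
away from zero. Hence \eqref{eq:lln} also holds conditionally on this event.

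\step{2} For $v\in[0,1]^k$ define
\[
 X(v):=\exp\sum_{n=1}^k\big(\beta v_n\omega_n-\Lambda(\beta v_n)+hv_n\big).
\]
Note that $\bbE[X(v)]\le e^{ct}$, and that $X(v)=e^{\sum_n\eta_nv_n}$ when
$v\in\{0,1\}^k$. By \eqref{eq:Lambda}, uniformly in $v,v'$ as $\beta\downarrow0$,
\begin{equation}\label{eq:second}
 \bbE[X(v)X(v')]
 =\exp\Big(\frac tk\sum_{n=1}^k\big(v_nv'_n+cv_n+cv'_n\big)+o(1)\Big).
\end{equation}

Fix $a,b$ and put $N:=k-a-b$, which diverges as $\beta\downarrow0$. Then
\begin{equation}\label{eq:W}
 W_{a,b}=u(N)\,\e[X(\xi)],
\end{equation}
where $\xi\in\{0,1\}^k$ is the following random vector. Its middle part
$(\xi_{a+1},\ldots,\xi_{k-b})$ has the law of $(\sigma_1,\ldots,\sigma_N)$ given
$N\in\tau$. Its first $a$ and last $b$ coordinates, when present, are
$(0,\ldots,0,1)$ and $(0,\ldots,0)$ for the pinning model. For the copolymer,
each of these two groups is constant, equal to an independent fair bit.

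Let $\xi'$ be an independent copy of $\xi$, and let
$\bar v:=(\varrho,\ldots,\varrho)$. The exponent in \eqref{eq:second} is bounded.
By Step~1, it tends in probability to the same constant
$t(\varrho^2+2c\varrho)$ for each of the three pairs $(\xi,\xi')$,
$(\xi,\bar v)$ and $(\bar v,\bar v)$. Expanding the square, we obtain
\begin{equation}\label{eq:L2}
 \bbE\Big[\big(\e[X(\xi)]-X(\bar v)\big)^2\Big]\longrightarrow0 .
\end{equation}

\step{3} Set $W_{a,b}:=0$ for $a+b>k$. By \eqref{eq:W}, \eqref{eq:L2} and
\eqref{eq:renewal}, the quantity $\bbE|W_{a,b}-X(\bar v)/\mu|$ tends to zero for
fixed $a,b$, and it never exceeds $2e^{ct}$. Dominated convergence in $(a,b)$
gives $\bbE|V-(w/\mu)X(\bar v)|\to0$. From
$|x^\gamma-y^\gamma|\le|x-y|^\gamma$ and Jensen's inequality, it follows that
$\bbE[V^\gamma]-(w/\mu)^\gamma\,\bbE[X(\bar v)^\gamma]\to0$. Finally, by
\eqref{eq:Lambda},
\[
 \log\bbE[X(\bar v)^\gamma]
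 =k\big(\Lambda(\gamma\varrho\beta)-\gamma\Lambda(\varrho\beta)
 +\gamma\varrho h\big)\longrightarrow t\kappa(\gamma,c). \qedhere
\]
\end{proof}

\section{On Both Models: Lower Bound}\label{sec:lower}

Fix $c\in(0,c_*)$ and let $h=c\beta^2$. We show that $\f(\beta,h)=0$ for all
small $\beta$, which gives $\liminf_{\beta\downarrow0}h_c(\beta)/\beta^2\ge c_*$.

Choose $\gamma\in(\frac1{1+\alpha},1)$ with $\kappa(\gamma,c)<0$. Since
$\alpha>1$, we can then choose $s<\frac{1+\alpha}2$ with $s>1$ and $2s\gamma>1$.
By \eqref{eq:K}, there is a constant $C$ such that $K(n)\le Cn^{-2s}$ for all
$n$. Writing $\zeta(x):=\sum_{n\ge1}n^{-x}$, we fix $t$ so large that
\begin{equation}\label{eq:t}
 2\,(4C)^\gamma\,\zeta(2s\gamma)\,
 \big(\zeta(s)^2/\mu\big)^\gamma\,e^{t\kappa(\gamma,c)}<1 .
\end{equation}
Let $k=\lfloor t/\beta^2\rfloor$. The blocks are $B_0:=\{0\}$ and
$B_j:=\{(j-1)k+1,\ldots,jk\}$ for $j\ge1$. The positions of $n\in B_j$, counted
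from the left and from the right, are
\[
 l(n):=n-(j-1)k,\qquad r(n):=jk+1-n .
\]
Both lie in $\{1,\ldots,k\}$, and $r(0)=1$.

\step{1} \emph{Factorizing a jump.} Let $f\in B_i$ and $d\in B_j$, with
$0\le i<j$. Then
\[
 d-f=(j-i-1)k+r(f)+l(d)-1\ \ge\ (j-i)\max\{r(f),l(d)\}
 \ \ge\ (j-i)\sqrt{r(f)\,l(d)},
\]
and therefore
\begin{equation}\label{eq:product}
 K(d-f)\le C\,r(f)^{-s}\,(j-i)^{-2s}\,l(d)^{-s}.
\end{equation}
The weight of the excursion splits at the same places:
\begin{equation}\label{eq:split}
 \psi(f,d)\le4\,\chi(f,ik)\,\chi\big(ik,(j-1)k\big)\,\psi\big((j-1)k,d\big).
\end{equation}
This is immediate for the pinning model. For the copolymer it is the inequality
$1+xyz\le(1+x)(1+y)(1+z)$ for $x,y,z\ge0$.

\step{2} \emph{The recursion.} Define
\begin{align*}
 Y_j&:=\sum_{n\in B_j}Z_{0,n}\,\chi(n,jk)\,r(n)^{-s} &&(j\ge0),\\
 V_j&:=\sum_{\substack{d,n\in B_j\\ d\le n}}
 l(d)^{-s}\,\psi\big((j-1)k,d\big)\,Z_{d,n}\,\chi(n,jk)\,r(n)^{-s} &&(j\ge1).
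\end{align*}
Then $Y_0=1$ and $Y_j\ge Z_{0,jk}$. For $j\ge1$, a path that ends at $n\in B_j$
enters $B_j$ through a unique excursion $(f,d]$, so
\[
 Z_{0,n}=\sum_{i=0}^{j-1}\ \sum_{f\in B_i}\ \sum_{d\in B_j,\,d\le n}
 Z_{0,f}\,K(d-f)\,\psi(f,d)\,Z_{d,n}.
\]
Insert this into $Y_j$ and apply \eqref{eq:product} and \eqref{eq:split}. The sum
over $f$ separates from the sum over $(d,n)$, and we find
\begin{equation}\label{eq:rec}
 Y_j\le4C\sum_{i=0}^{j-1}(j-i)^{-2s}\;Y_i\;\chi\big(ik,(j-1)k\big)\;V_j .
\end{equation}

\step{3} \emph{Taking moments.} The three random factors in each term of
\eqref{eq:rec} are independent, because they depend on the disorder in disjoint
intervals. Since $c<\frac\varrho2(1-\gamma)\le\frac12(1-\gamma)$, for small
$\beta$ we have
\[
 \log\bbE[e^{\gamma\eta_1}]
 =\gamma\beta^2\big(c-\tfrac12(1-\gamma)+o(1)\big)\le0 .
\]
By the subadditivity of $x\mapsto x^\gamma$, this gives
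$\bbE[\chi(a,b)^\gamma]\le1+\bbE[e^{\gamma\eta_1}]^{b-a}\le2$ for all $a\le b$.
The $V_j$ are identically distributed, so the same subadditivity applied to
\eqref{eq:rec} yields
\begin{equation}\label{eq:ind}
 \bbE[Y_j^\gamma]\le
 \Big(2\,(4C)^\gamma\,\zeta(2s\gamma)\,\bbE[V_1^\gamma]\Big)\,
 \max_{0\le i<j}\bbE[Y_i^\gamma].
\end{equation}
Now $V_1$ is the variable $V$ of Lemma~\ref{lem:block}, with $w_{0,b}=0$ and
$w_{a,b}=a^{-s}(b+1)^{-s}$ for $a\ge1$. These weights sum to $\zeta(s)^2$. Hence
the prefactor in \eqref{eq:ind} tends to the left hand side of \eqref{eq:t}, and
it is less than one for small $\beta$. By induction, $\bbE[Y_j^\gamma]\le1$ for
every $j$. Jensen's inequality then gives
\[
 \bbE[\log Z_{jk}]\le\frac1\gamma\log\bbE[Y_j^\gamma]\le0
 \qquad\text{for all }j\in\N,
\]
so that $\f(\beta,c\beta^2)=0$. \qed

\section{On Both Models: Upper Bound}\label{sec:upper}

\subsection{Moments in the delocalized phase}

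In the next lemma $\beta$ and $h$ are fixed, and constants may depend on them.

\begin{lemma}\label{lem:loc}
If $\f(\beta,h)=0$ and $0<\gamma<\frac1{1+\alpha}$, then
$\bbE[Z_k^\gamma]\le1$ for every $k\in\N$.
\end{lemma}

\begin{proof}
Fix $q$ with $1+\alpha<q<1/\gamma$. We claim that, for some constant $C_1$,
\begin{equation}\label{eq:tail}
 \bbP(Z_N>x)\le C_1\,N\,x^{-1/q}\qquad\text{for all }N\in\N,\ x\ge1 .
\end{equation}
This implies the lemma. Indeed, since $\gamma<1/q$, integrating \eqref{eq:tail}
gives $\bbE[Z_N^\gamma]\le C_2N$ for all $N$. By \eqref{eq:super} and
independence,
\[
 \bbE[Z_k^\gamma]^m\le\bbE[Z_{mk}^\gamma]\le C_2\,mk
 \qquad\text{for all }m\in\N,
\]
which is possible only if $\bbE[Z_k^\gamma]\le1$.

To prove \eqref{eq:tail}, we may assume that $p:=\bbP(Z_N>x)>0$. By \eqref{eq:K},
there is $A\ge0$ such that $\frac12K(n)\ge e^{-A}n^{-q}$ for all $n$. In both
models, the term $m=1$ of \eqref{eq:Zab} gives
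$Z_{a,b}\ge\frac12K(b-a)e^{-|\eta_b|}$. Since $\log n\le\log(N/p)+pn/N$, we get
for all $a<b$
\begin{equation}\label{eq:gap}
 \log Z_{a,b}\ge-D-|\eta_b|-qp\,\frac{b-a}N,
 \qquad D:=A+q\log\frac Np\ \ge0 .
\end{equation}

Cut $(0,mN]$ into $m$ blocks of length $N$. Call the $i$-th block \emph{good} if
the event $G_i:=\{Z_{(i-1)N,iN}>x\}$ occurs, and \emph{bad} otherwise. Apply
\eqref{eq:super} to the partition of $(0,mN]$ into good blocks and maximal runs
of bad blocks, and use \eqref{eq:gap} on each run. The runs have total length at
most $mN$, and each of them ends either at the left end of a good block or at
$mN$. Therefore, with $\eta_0:=0$,
\[
 \log Z_{mN}\ge\sum_{i=1}^m\ind_{G_i}\big(\log x-D-|\eta_{(i-1)N}|\big)
 -D-|\eta_{mN}|-qpm .
\]
The event $G_i$ has probability $p$ and is independent of $\eta_{(i-1)N}$. Taking
expectations, dividing by $m$ and letting $m\to\infty$, we obtain
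\[
 0=N\,\f(\beta,h)\ge p\,\Big(\log x-A-q\log\frac Np-\bbE|\eta_1|-q\Big).
\]
This is \eqref{eq:tail}, with $C_1=\exp\big(1+(A+\bbE|\eta_1|)/q\big)$.
\end{proof}

\subsection{Completing the proof}

Fix $c>c_*$. Choose $\gamma\in(0,\frac1{1+\alpha})$ with $\kappa(\gamma,c)>0$,
and then $t$ with $\mu^{-\gamma}e^{t\kappa(\gamma,c)}>1$. For $h=c\beta^2$ and
$k=\lfloor t/\beta^2\rfloor$, Lemma~\ref{lem:block} gives $\bbE[Z_k^\gamma]>1$
for all small $\beta$. By Lemma~\ref{lem:loc}, $\f(\beta,c\beta^2)>0$, and hence
$h_c(\beta)\le c\beta^2$. Thus
$\limsup_{\beta\downarrow0}h_c(\beta)/\beta^2\le c_*$. Together with
Section~\ref{sec:lower}, this proves \eqref{eq:goal}, and with it
Theorems~\ref{th:cop} and~\ref{th:pin}. \qed

\begin{remark}
Assumption \eqref{eq:K} entered only through the bounds
$2e^{-A}n^{-q}\le K(n)\le Cn^{-2s}$, for $2s<1+\alpha<q$. Both theorems therefore
hold for every strictly positive probability distribution $K$ on $\N$ with
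$K(n)=n^{-(1+\alpha)+o(1)}$ and $\alpha>1$, whether or not it is regularly
varying.
\end{remark}

\end{document}
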